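\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
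\numberwithin{equation}{section}

\begin{document}

\title[Automorphisms of fake quadrics isogenous to a product]{Automorphisms of fake quadrics isogenous to a product and their action on cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with one correction, of the theorem of Catanese and Frapporti on the numerically and cohomologically trivial automorphisms of the surfaces $S$ isogenous to a product of unmixed type with $q=p_g=0$.

Their bounds for $|\Aut_\QQ(S)|$, including the sharp bound $192$, follow from one inequality. A line bundle attached to a projective representation replaces their computer calculation. It shows that $\Aut_\ZZ(S)$ is always trivial: the exception stated for the group $D_4\times\ZZ/2$ does not occur.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

For a complex projective surface $S$ and a ring $R$, let $\Aut_R(S)$ be the kernel of the action of $\Aut(S)$ on $H^*(S,R)$. The elements of $\Aut_\QQ(S)$ are called \textit{numerically trivial}, and those of its subgroup $\Aut_\ZZ(S)$ \textit{cohomologically trivial}. Cai \cite{Cai04} proved that these groups have bounded order on surfaces of general type. Looking for large examples, Catanese and Frapporti \cite{CF26} studied them for the surfaces isogenous to a product with $q=p_g=0$.

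We prove the following form of their main result \cite[Theorem 4]{CF26}. It collects Theorems \ref{thmQ}, \ref{thmZ} and \ref{thmEven}. Throughout, $D_n$ is the dihedral group of order $2n$.

\begin{theorem}\label{main}
Suppose that $S=(C_1\times C_2)/G$ is isogenous to a product, of unmixed type, and that $q(S)=p_g(S)=0$.
\begin{enumerate}
\item One has $|\Aut_\QQ(S)|\le 192$. The maximum of $|\Aut_\QQ(S)|$ is $192$ for $G=(\ZZ/2)^3$, $160$ for $G=(\ZZ/2)^4$ and $72$ for $G=(\ZZ/3)^2$. For the Beauville surface, where $G=(\ZZ/5)^2$, the order is $75$. For non-abelian $G$ it is at most $32$.
\item The group $\Aut_\ZZ(S)$ is trivial.
\item For $G=D_4\times\ZZ/2$ the intersection form of $S$ is even.
\end{enumerate}
\end{theorem}

This differs from \cite[Theorem 4]{CF26} in exactly one clause. There it is asserted that $\Aut_\ZZ(S)\cong\ZZ/2$ for $G=D_4\times \ZZ/2$. \textbf{That clause is false, and we disprove it.} The involution in question is the identity on the torsion subgroup of $H^2(S,\ZZ)$ and on the quotient by it, but not on $H^2(S,\ZZ)$. Remark \ref{gap} locates the gap and gives a second, geometric verification. The exception does exist for a weaker property, and for completeness we prove this too.

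\begin{theorem}\label{H1}
For $S$ as in Theorem \ref{main}, the kernel of the action of $\Aut_\QQ(S)$ on $H_1(S,\ZZ)$ has order $2$ if $G=D_4\times\ZZ/2$, and is trivial otherwise.
\end{theorem}

Theorem \ref{H1} recovers by hand the output of the MAGMA computation of \cite{CF26}. It is not used in the proof of Theorem \ref{main}.

The main simplification concerns part (2). As in \cite{CF26}, one reduces to automorphisms induced by a central element $z\in G$. Instead of computing $H_1(S,\ZZ)$ family by family, we attach to any projective representation of $G$ a line bundle on $S$. This bundle is moved by $z$ as soon as the matrix of $z$ fails to commute with the other matrices, and two classical representations cover all cases. One of these bundles also gives (3). In part (1), one inequality and the symmetries of the square, the pentagon and the octahedron replace the enumeration of permutations and projectivities.

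Like \cite{CF26}, we start from the classification of Bauer, Catanese and Grunewald \cite{BC04,BCG08}. Apart from it we use only classical results, notably Klein's list of the finite subgroups of $\PGL(2,\CC)$ and Tsen's theorem.

Several ingredients come from earlier work, although we prove what we need of them. Lemma \ref{normalizer} rearranges an exact sequence of \cite{CF26}; for Beauville surfaces see also \cite{Jon,GJT}. The use of Klein's list, the octahedral branch set and the hyperelliptic pencil in (3) are taken from \cite{CF26}. Lemma \ref{central} is a case of the principle on multiple fibres of Catanese and Liu \cite[Principle 3]{CL21}. It is known, by Tsen's theorem, that every class in $H^2(G,\CC^*)$ is the obstruction to linearizing some invariant line bundle on $C_j$ \cite[Proposition 2.2]{Dol99}. Line bundles on $S$ were built by cancelling two such obstructions by Lee and Shabalin \cite{LS}, and by Catanese, Keum, Kim and Lee \cite{CKKL26}, who found the parity of all twelve families. What we add is the action of the centre of $G$ on these bundles. It is given by the commutator pairing familiar from theta groups \cite{Mum66}, and the resulting condition on $z$ is that of lying in the epicentre of $G$ \cite{BFS79}.

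\section{Automorphisms and line bundles of surfaces isogenous to a product}

Let a finite group $G$ act faithfully on two curves $C_1,C_2$ of genus at least $2$, so that the diagonal action on $C_1\times C_2$ is free. Then $S=(C_1\times C_2)/G$ is \textit{isogenous to a product of unmixed type} \cite{Cat00}. We always assume $q(S)=p_g(S)=0$. Hence $C_j/G\cong\PP^1$ and $H^2(S,\ZZ)=\Pic(S)$. We write $\Tors(S)$ for the torsion subgroup of $\Pic(S)$, $\Num(S)$ for the quotient, and $\equiv$ for linear equivalence.

Since $e(S)=4\chi(\Oh_S)=4$, we have $b_2(S)=2$. So the fibres $F_1,F_2$ of the maps $f_j\colon S\to C_j/G$ form a basis of $H^2(S,\QQ)$. The \textit{bidegree} $(d_1,d_2)$ of a line bundle on $S$ consists of the degrees of its pull-back on $C_1\times\{\mathrm{pt}\}$ and on $\{\mathrm{pt}\}\times C_2$. In these terms the intersection form is
\begin{equation}\label{form}
(d_1,d_2)\cdot(d_1',d_2')=(d_1d_2'+d_2d_1')/|G|.
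\end{equation}

The branch set $\sB_j\subset\PP^1$ of $C_j\to C_j/G$ has at least three points. We \textit{label} each of them with the conjugacy class of its local monodromy. For $z$ in the centre $Z(G)$, let $\sigma_z$ be the automorphism of $S$ induced by $(P,Q)\mapsto(zP,Q)$.

\subsection{Numerically trivial automorphisms}

Let $N_j$ be the normalizer of $G$ in $\Aut(C_j)$. The group $N_j':=N_j/G$ is a group of projectivities preserving $\sB_j$. Conjugation defines a homomorphism $\theta_j\colon N_j'\to\Out(G)$, whose kernel we call $K_j$. An element $\phi\in N_j'$ takes a point with label $\kappa$ to a point with label $\theta_j(\phi)(\kappa)$. In particular $K_j$ preserves labels.

For abelian $G$ there is a converse, since the covering is then determined by the homomorphism $H_1(\PP^1\setminus\sB_j,\ZZ)\to G$ sending small loops to labels. A projectivity $\phi$ which preserves $\sB_j$ and transforms the labels by $\alpha\in\Aut(G)$ lies in $N_j'$, and $\theta_j(\phi)=\alpha$.

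\begin{lemma}\label{normalizer}
The map $z\mapsto\sigma_z$ and the action on the bases of $f_1,f_2$ give an exact sequence
\[
1\to Z(G)\to\Aut_\QQ(S)\to \Gamma:=\{(\phi_1,\phi_2)\in N_1'\times N_2'\mid\theta_1(\phi_1)=\theta_2(\phi_2)\}\to1 .
\]
In particular,
\begin{equation}\label{bound}
|\Aut_\QQ(S)|\le |Z(G)|\cdot|K_1|\cdot|N_2'| .
\end{equation}
\end{lemma}

\begin{proof}
An element of $\Aut_\QQ(S)$ takes a fibre of $f_j$ to a curve orthogonal to $F_j$, so it preserves each fibration. It therefore preserves the normal subgroups $\pi_1(C_1)$ and $\pi_1(C_2)$ of $\pi_1(S)$, which come from the general fibres. Hence it lifts to an automorphism $(\psi_1,\psi_2)$ of $C_1\times C_2$ normalizing the diagonal action. This means that $\psi_1\in N_1$ and $\psi_2\in N_2$ induce the same automorphism of $G$. Conversely, such a pair descends to $S$ and fixes the classes of $F_1$ and $F_2$.

Every element of $\Gamma$ comes from such a pair: take any lifts and correct one of them by an element of $G$. The pairs over the identity of $\Gamma$ are the $(zg,g)$ with $z\in Z(G)$ and $g\in G$. Finally, the kernel of $\Gamma\to N_2'$ is $K_1$.
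\end{proof}

\begin{lemma}\label{klein}
Let $H<\PGL(2,\CC)$ preserve a set $\sB\subset\PP^1$ of $n$ points, $3\le n\le6$.
\begin{enumerate}
\item[(i)] We have $|H|\le 2n$, unless $H$ is transitive on $\sB$ and $(n,H)$ is $(4,\fA_4)$ or $(6,\fS_4)$.
\item[(ii)] If $H$ preserves a subset of $\sB$ with $\nu\in\{1,2\}$ points, then $|H|\le\nu(n-\nu)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $H$ acts faithfully on $\sB$, so it is finite. A finite cyclic group of projectivities acts freely outside two points, so every cyclic subgroup of $H$ has a free orbit in $\sB$. This gives (i) for cyclic and dihedral $H$. The other groups in Klein's list are $\fA_4$, $\fS_4$ and $\fA_5$, and their orbits with at most six points have length $4$ or $6$ for $\fA_4$, and $6$ for $\fS_4$; there are none for $\fA_5$.

In (ii), the pointwise stabilizer of the subset is cyclic of index at most $\nu$, and it has a free orbit among the other $n-\nu$ points.
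\end{proof}

\subsection{Multiple fibres}

Fix $j$, and write the fibres of $f_j$ over $\sB_j$ as $m_kE_k$, where $E_k$ is an irreducible curve and $m_k\ge2$ is the order of the local monodromy. A rational function with divisor $\sum a_kE_k$ is constant on the general fibre, so it is pulled back from $\PP^1$. Therefore
\begin{equation}\label{fibres}
\textstyle\sum_k a_kE_k\equiv0\quad\Longrightarrow\quad m_k\mid a_k\ \text{ for all }k .
\end{equation}

\begin{lemma}\label{central}
Every element of $\Aut_\ZZ(S)$ equals $\sigma_z$ for some $z\in Z(G)$.
\end{lemma}

\begin{proof}
By \eqref{fibres} the $E_k$ have distinct classes in $H^2(S,\ZZ)$. So an element of $\Aut_\ZZ(S)$ fixes $\sB_1$ and $\sB_2$ pointwise, and its image in $\Gamma$ is trivial.
\end{proof}

\subsection{The action of the centre on line bundles}

A character $\chi\colon G\to\CC^*$ defines a line bundle $\Oh_\chi:=(C_1\times C_2\times\CC)/G$ on $S$. Distinct characters give non-isomorphic bundles, because holomorphic functions on $C_1\times C_2$ are constant.

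Let $\rho\colon G\to\PGL(W)$ be a projective representation, and choose matrices $A_g\in\GL(W)$ lifting the $\rho(g)$. For $z\in Z(G)$, the rule
\[
A_gA_z=\chi(g)\,A_zA_g
\]
defines a character $\chi=\chi_{\rho,z}$ of $G$, independent of the lifts. The group $G$ acts on the spaces of lines $\PP(W)$ and $\PP(W^*)$.

\begin{proposition}\label{key}
There are $G$-equivariant morphisms $u_1\colon C_1\to\PP(W)$ and $u_2\colon C_2\to\PP(W^*)$. For any such pair, $u_1^*\Oh(-1)\boxtimes u_2^*\Oh(-1)$ descends to a line bundle $L$ on $S$ with
\[
\sigma_z^*L\cong L\otimes\Oh_{\chi_{\rho,z}}\qquad\text{for all }z\in Z(G).
\]
In particular, if $\chi_{\rho,z}\ne1$, then $\sigma_z\notin\Aut_\ZZ(S)$.
\end{proposition}

\begin{proof}
The generic fibre of $(C_1\times\PP(W))/G\to C_1/G$ becomes a projective space over $\CC(C_1)$, so it is a Severi--Brauer variety over $\CC(t)$. By Tsen's theorem every such variety has a rational point (see \cite[Chapters 5 and 6]{GS06}). The corresponding rational section pulls back to the graph of an equivariant rational map $u_1$, which is a morphism since $C_1$ is a smooth curve. The same argument gives $u_2$.

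The bundle $\ell:=u_1^*\Oh(-1)\boxtimes u_2^*\Oh(-1)$ consists of the triples $(P,Q,M)$, where $M$ lies on the line $u_1(P)\otimes u_2(Q)\subset W\otimes W^*=\End(W)$. The formula
\[
g(P,Q,M):=(gP,\ gQ,\ A_gMA_g^{-1})
\]
defines an action of $G$ on $\ell$, because scalars cancel. Set $L:=\ell/G$. The automorphism
\[
\tau(P,Q,M):=(zP,\ Q,\ A_zM)
\]
of $\ell$ satisfies $g\circ\tau=\tau\circ(\chi(g)g)$, where $\chi(g)$ acts by scalar multiplication on the fibres. So $\tau$ descends to a map $L\otimes\Oh_\chi\to L$ which covers $\sigma_z$ and is a linear isomorphism on each fibre.
\end{proof}

We shall need only the following two representations.

\begin{example}\label{heis}
Let $p$ be a prime and $\zeta=e^{2\pi i/p}$. Take $X,Y\in\GL(p,\CC)$ of order $p$ with $YX=\zeta XY$, namely the cyclic shift and $\diag(1,\zeta,\dots,\zeta^{p-1})$. Given homomorphisms $a,b\colon G\to\ZZ/p$ with $a(z)=1$ and $b(z)=0$, put $A_g=X^{a(g)}Y^{b(g)}$. Then $\chi_{\rho,z}(g)=\zeta^{b(g)}$.
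\end{example}

\begin{example}\label{dihedral}
The group $D_4=\langle r,s\mid r^4,s^2,(sr)^2\rangle$ acts on $\PP^1$ by $r(t)=it$ and $s(t)=1/t$. Let $\rho\colon G\to D_4<\PGL(2,\CC)$ be onto $D_4$, with $\rho(z)=r^2$. The matrix $A_z=\diag(-1,1)$ commutes with diagonal matrices and anticommutes with antidiagonal ones. So $\chi_{\rho,z}$ is the character of order $2$ with kernel $\rho^{-1}\langle r\rangle$.
\end{example}

\section{The twelve families with $q=p_g=0$}

We use the classification in the following form. The monodromies are those of \cite[Section 3]{BC04} and \cite[Section 6]{BCG08}; they are also collected in \cite[Remark 14]{CF26}.

\begin{theorem}[Bauer--Catanese--Grunewald]\label{classification}
Up to exchanging the factors, the group $G$ and the lists $T_j$ of branching orders of $C_j\to\PP^1$ are given by the first three columns of a row of Table \ref{table}. Up to an automorphism of $G$ and the choice of geometric loops, the vectors $V_j$ of local monodromies are as listed below; we omit the vectors we do not need. All these data occur, with arbitrary branch points.
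\end{theorem}

\begin{table}[ht]
\begin{tabular}{c|c|c||c|c|c|c}
$G$&$T_1$&$T_2$&$|Z(G)|$&$|K_1|\le$&$|N_2'|\le$&product\\
\hline\hline
$\fA_5$&$[2,5,5]$&$[3,3,3,3]$&1&2&12&24\\
$\fA_5$&$[5,5,5]$&$[2,2,2,3]$&1&6&3&18\\
$\fA_5$&$[3,3,5]$&$[2,2,2,2,2]$&1&2&10&20\\
$\fS_4$&$[3,4,4]$&$[2,2,2,2,2,2]$&1&2&12&24\\
$\fS_4\times\ZZ/2$&$[2,4,6]$&$[2,2,2,2,2,2]$&2&1&8&16\\
$G(32)$&$[2,2,4,4]$&$[2,2,2,4]$&4&1&3&12\\
$G(16)$&$[2,2,4,4]$&$[2,2,4,4]$&4&2&4&32\\
$D_4\times\ZZ/2$&$[2,2,2,4]$&$[2,2,2,2,2,2]$&4&1&8&32\\
\hline
$(\ZZ/2)^3$&$[2,2,2,2,2]$&$[2,2,2,2,2,2]$&8&1&24&192\\
$(\ZZ/2)^4$&$[2,2,2,2,2]$&$[2,2,2,2,2]$&16&1&10&160\\
$(\ZZ/3)^2$&$[3,3,3,3]$&$[3,3,3,3]$&9&1&8&72\\
$(\ZZ/5)^2$&$[5,5,5]$&$[5,5,5]$&25&1&6&150
\end{tabular}
\medskip
\caption{The families, and the bounds obtained in the proof of Theorem \ref{thmQ}.}\label{table}
\end{table}

In items (a) and (d), $c$ generates the factor $\ZZ/2$.
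\begin{enumerate}
\setlength\itemsep{3pt}
\item[(a)] $\fS_4\times\ZZ/2$: $V_1=[(12),(1234)c,(243)c]$. Two entries of $V_2$ are conjugate to $(12)(34)c$, and four to $(12)c$.
\item[(b)] $G(32)$ is generated by involutions $x_1,\dots,x_5$, which commute except that $[x_1,x_2]=x_4$ and $[x_1,x_3]=x_5$. Its centre is $\langle x_4,x_5\rangle$, and $V_1=[x_2x_3x_4,\,x_2,\,x_1x_2x_3x_5,\,x_1x_2]$.
\item[(c)] $G(16)=\langle x,y,w\mid x^4,y^2,w^2,[x,y],[y,w],[w,x]y\rangle$ has centre $\langle x^2,y\rangle$, and $V_1=[w,w,x,x^{-1}]$.
\item[(d)] $D_4\times\ZZ/2$: $V_1=[c,\,sc,\,rs,\,r]$ and $V_2=[s,\,src,\,sr^2,\,src,\,r^2c,\,r^2c]$.
\item[(e)] $(\ZZ/2)^3$: $V_1=[e+e_1,e+e_2,e+e_3,e,e]$ and $V_2=[e_1,e_1,e_2,e_2,e_3,e_3]$, where $e_1,e_2,e_3$ is a basis with sum $e$.
\item[(f)] $(\ZZ/2)^4$ and $(\ZZ/3)^2$: $V_1=[v_k]_{k\in\ZZ/n}$ and $V_2=[v_k+v_{k+1}]_{k\in\ZZ/n}$. For the first group $n=5$, and the only linear relation is $\sum v_k=0$. For the second $n=4$, and the relations are $v_{k+2}=-v_k$.\footnote{In the notation of \cite{BC04,CF26}, the $v_k$ are $e,e_1,e_3,e_4,e_2$ for the first group. For the second they are $e_1,e_2,-e_1,-e_2$.}
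\item[(g)] $(\ZZ/5)^2$: $V_1=[v_k]_{k\in\ZZ/3}$ and $V_2=[\lambda(v_k-v_{k+1})]_{k\in\ZZ/3}$, with $\sum v_k=0$ and $\lambda\in(\ZZ/5)^*$.
\end{enumerate}

\begin{theorem}\label{thmQ}
The maximum of $|\Aut_\QQ(S)|$ is $192$, $160$, $72$ for $G=(\ZZ/2)^3$, $(\ZZ/2)^4$, $(\ZZ/3)^2$ respectively. The order is $75$ for $G=(\ZZ/5)^2$, and at most $32$ for non-abelian $G$.
\end{theorem}

\begin{proof}
We first justify the bounds in Table \ref{table}. By \eqref{bound}, its last column then bounds $|\Aut_\QQ(S)|$.

\smallskip
{\bf The bounds for $K_1$.}
This group permutes $\sB_1$ faithfully and preserves labels. In the first five rows the bound is the number of permutations preserving the branching orders. For $G(16)$, the elements $x$ and $x^{-1}$ differ in the abelianization $G^{ab}$, so only the first two points can move. In every other row, three entries of $V_1$ have images in $G^{ab}$ which occur only once. Then $K_1$ fixes three points and is trivial.

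\smallskip
{\bf The bounds for $N_2'$.}
Lemma \ref{klein}(ii) applies with $\nu=1$ when $T_2$ is $[2,2,2,3]$ or $[2,2,2,4]$. It applies with $\nu=2$ to $G(16)$, $\fS_4\times\ZZ/2$ and $D_4\times\ZZ/2$: take the two points whose label, respectively, has order $4$, is a class with three elements, or is central. For $(\ZZ/3)^2$, the group $N_2'$ preserves the partition of $\sB_2$ into two pairs with opposite labels, so $|N_2'|\le8$.

The remaining bounds are those of Lemma \ref{klein}(i), once we exclude $N_2'\cong\fS_4$ for $G=\fS_4$. In that case $N_2\cong\fS_4\times\fS_4$, since $Z(\fS_4)$ and $\Out(\fS_4)$ are trivial. The stabilizer in $N_2$ of a point over $\sB_2$ would be cyclic of order $2\cdot4$. But $\fS_4\times\fS_4$ has no element of order $8$.

\smallskip
{\bf Equality for $(\ZZ/2)^4$ and $(\ZZ/3)^2$.}
Let $\sB_1$ be the set of vertices of a regular $n$-gon inscribed in the equator of the Riemann sphere, labelled in order by the $v_k$. Let $\sB_2$ be the set of midpoints of the $n$ arcs, each labelled by the sum of the labels of its endpoints. The group $D_n$ acts on the sphere by rotations and on $G$ by permuting the $v_k$. Both labellings are equivariant, so $|\Gamma|\ge2n$. This gives $16\cdot10=160$ and $9\cdot8=72$.

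\smallskip
{\bf Equality for $(\ZZ/2)^3$.}
Let $\sB_2$ be the set of vertices of a regular octahedron, with the label $e_k$ at both ends of the $k$-th axis. Let $\sB_1$ consist of the cube roots of unity, labelled $e+e_k$, and of $0,\infty$, labelled $e$. The rotation group $\fS_4$ of the octahedron permutes the axes through its quotient $\fS_3$. Through this quotient it acts on $G$, permuting the $e_k$, and on the first line, permuting the cube roots of unity and preserving $\{0,\infty\}$. Both labellings are equivariant, so $|\Gamma|\ge24$. This gives $8\cdot 24=192$.

\smallskip
{\bf The Beauville surface.}
Here $\Gamma$ is the group of automorphisms of $G$ which permute both $V_1$ and $V_2$. The even permutations of the $v_k$ preserve the set $V_2$. The odd ones take it to $-V_2$, a different set because the entries of $V_2$ are pairwise independent. So $|\Aut_\QQ(S)|=25\cdot3=75$.
\end{proof}

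We turn to integral cohomology.

\begin{theorem}\label{thmZ}
The group $\Aut_\ZZ(S)$ is trivial for all twelve families.
\end{theorem}

\begin{proof}
By Lemma \ref{central} and Proposition \ref{key}, it suffices to find, for each $z\in Z(G)\setminus\{1\}$, a projective representation with $\chi_{\rho,z}\ne1$. The groups $\fA_5$ and $\fS_4$ have trivial centre.

If $G$ is abelian or $G=\fS_4\times\ZZ/2$, there is a surjection $(a,b)\colon G\to(\ZZ/p)^2$ sending $z$ to $(1,0)$, and Example \ref{heis} applies.

For the other three groups, consider the following surjections onto $D_4$:
\[
\begin{array}{ll}
D_4\times\ZZ/2:&(r,s,c)\mapsto(r,s,1)\ \text{ or }\ (r,s,r^2);\\[2pt]
G(16):&(x,y,w)\mapsto(r,r^2,s)\ \text{ or }\ (sr,r^2,s);\\[2pt]
G(32):&(x_1,\dots,x_5)\mapsto(s,(sr)^a,(sr)^b,r^{2a},r^{2b}),\quad(a,b)=(1,0),(0,1),(1,1).
\end{array}
\]
Each nontrivial central element is sent to $r^2$ by at least one of them, and Example \ref{dihedral} applies.
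\end{proof}

\begin{theorem}\label{thmEven}
For $G=D_4\times\ZZ/2$ the intersection form is even.
\end{theorem}

\begin{proof}
The curve $C_1/\langle c\rangle$ is a $D_4$-covering of the line with branching orders $2,2,4$, so it is rational. In a suitable coordinate $D_4$ acts on it as in Example \ref{dihedral}. Apply Proposition \ref{key} to the projection $\rho\colon G\to D_4$, taking for $u_1$ the double covering $C_1\to C_1/\langle c\rangle$. Since $\dim W=2$, we have $\PP(W^*)=\PP(W)$. So $u_2$ is a rational function on $C_2$, necessarily nonconstant, with
\[
u_2\circ r=iu_2,\qquad u_2\circ s=1/u_2,\qquad u_2\circ c=u_2 .
\]

We claim that $8$ divides $\deg u_2$. The polar divisor of $u_2$ is invariant under $H=\langle r,c\rangle$, a normal subgroup of order $8$. From $V_2$ we see that $r^2c$ is the only nontrivial element of $H$ with fixed points on $C_2$, and that it has $16$ of them. Since $u_2\circ r^2c=-u_2$, each of these is a zero or a pole of odd order. The element $s$ permutes them and exchanges zeros with poles. So exactly eight are poles, and they form two $H$-orbits of length $4$. All other poles lie in orbits of length $8$. Hence $\deg u_2$ is congruent modulo $8$ to four times a sum of two odd numbers, which proves the claim.

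Thus $M:=L^{-1}$ has bidegree $(2,8m)$ with $m\in\ZZ$. The support $E$ of a double fibre of $f_2$ has bidegree $(0,8)$. By \eqref{form},
\[
M^2=2m,\qquad M\cdot E=1,\qquad E^2=0 .
\]
This matrix is unimodular, so $M,E$ is a basis of $\Num(S)$, and the form is even.
\end{proof}

\begin{remark}\label{gap}
For $G=D_4\times\ZZ/2$, the proof of \cite[Theorem 16]{CF26} reduces the cohomological triviality of $\sigma_{r^2}$ to the existence of an invariant splitting of $H^2(S,\ZZ)\to\Num(S)$. It then completes a basis of $\Num(S)$ with a class $\Phi_1'$ whose pull-back to $C_1\times\{\mathrm{pt}\}$ is the hyperelliptic class $u_1^*\Oh(1)$. The invariance of $\Phi_1'$ is not checked there. One can see directly, without Proposition \ref{key}, that no line bundle $M$ on $S$ with this pull-back is invariant.

Let $Q\in C_2$ be a fixed point of $s$. Since $s$ acts freely on the genus $3$ curve $C_1$, the image of $C_1\times\{Q\}$ in $S$ is a curve $E=C_1/\langle s\rangle$ of genus $2$. The divisors $u_1^*(1)$ and $u_1^*(-1)$ are $s$-invariant of degree $2$, so they are the inverse images of two distinct points $P_+,P_-\in E$, and $P_+\not\equiv P_-$. The kernel of $\Pic(E)\to\Pic(C_1)$ has order $2$, so $M|_E$ is $\Oh_E(P_+)$ or $\Oh_E(P_-)$. But $\sigma_{r^2}$ preserves $E$ and exchanges $P_+$ with $P_-$, because $u_1\circ r^2=-u_1$. Hence $\sigma_{r^2}^*M\not\cong M$.
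\end{remark}

\section{Automorphisms acting trivially on the first homology group}

The proof of Theorem \ref{main} is complete. It remains to prove the supplement, which shows in what sense the family with $G=D_4\times\ZZ/2$ is exceptional.

\begin{proof}[Proof of Theorem \ref{H1}]
The finite groups $H_1(S,\ZZ)$ and $\Tors(S)$ are naturally dual. Let $\sigma\in\Aut_\QQ(S)$ act trivially on them.

\smallskip
{\bf Reduction to the centre.}
Suppose that $\sigma$ moves a multiple fibre of $f_j$, say $\sigma(E_1)=E_2\neq E_1$. Then $m_1=m_2$, so $E_1-E_2$ is a torsion class and $E_1-E_2\equiv E_2-\sigma(E_2)$. By \eqref{fibres}, $m_1=2$ and $\sigma(E_2)=E_1$. Every list in Table \ref{table} with two entries $2$ has a third even entry, say $m_3=2h$. Then $E_1-hE_3$ is a torsion class, so $E_1-hE_3\equiv E_2-h\sigma(E_3)$. This contradicts \eqref{fibres}, as $E_1$ occurs with coefficient $1$. Hence $\sigma=\sigma_z$ for some $z\in Z(G)$.

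\smallskip
{\bf Exclusion of all central elements but one.}
Assume $z\ne1$. The endomorphism $\delta:=\sigma_z^*-1$ of $\Pic(S)$ is nonzero by Theorem \ref{thmZ}. It vanishes on the subgroup $\Lambda$ generated by $\Tors(S)$ and by the curves $E_k$ of both fibrations. The image of $\Lambda$ in $\Num(S)$ has basis $F_1/l_1,F_2/l_2$, where $l_j$ is the least common multiple of $T_j$. Since $\Num(S)$ is unimodular,
\begin{equation}\label{index}
2\le|\operatorname{Im}\delta|\le[\Pic(S):\Lambda]=|G|/(l_1l_2).
\end{equation}
The index is $1$ for $(\ZZ/5)^2$, $(\ZZ/3)^2$ and $G(16)$, which are thus excluded. It is $4$ for $(\ZZ/2)^4$, and $2$ for the other four groups with nontrivial centre.

By Proposition \ref{key}, $\operatorname{Im}\delta$ contains all the bundles $\Oh_{\chi_{\rho,z}}$. If $z$ survives in a quotient $(\ZZ/2)^n$ of $G$, Example \ref{heis} supplies $2^{n-1}$ of them. This contradicts \eqref{index} for $(\ZZ/2)^4$, for $(\ZZ/2)^3$, and for $D_4\times\ZZ/2$ with $z\ne r^2$. For $G(32)$, two of the three surjections in the proof of Theorem \ref{thmZ} send $z$ to $r^2$. They give two distinct nontrivial characters, again contradicting \eqref{index}.

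For $\fS_4\times\ZZ/2$ we have $z=c$. The curve $C_1/\langle c\rangle$ is an $\fS_4$-covering with branching orders $2,4,3$, hence rational. Take $u_1\colon C_1\to C_1/\langle c\rangle$ in Proposition \ref{key}. Then $\rho(c)=1$, so $\delta(L)=0$. Moreover $L$ has $d_1=-2$, whereas $d_1$ is divisible by $48/12=4$ on $\Lambda$. So $L$ and $\Lambda$ generate $\Pic(S)$ and $\delta=0$, a contradiction.

\smallskip
{\bf The case $G=D_4\times\ZZ/2$, $z=r^2$.}
We must show that $\sigma_{r^2}$ does act trivially on $H_1(S,\ZZ)$. The group $\pi_1(S)$ is the fibre product over $G$ of the orbifold fundamental groups $\TT_1,\TT_2$ of the two coverings. Here
\[
\TT_1=\langle\gamma_1,\dots,\gamma_4\mid\gamma_1^2,\ \gamma_2^2,\ \gamma_3^2,\ \gamma_4^4,\ \gamma_1\gamma_2\gamma_3\gamma_4\rangle
\]
maps onto $G$ according to $V_1$, with kernel $\Pi=\pi_1(C_1)$, and $\sigma_{r^2}$ acts as conjugation by $(\gamma_4^2,1)$. Since $\pi_1(S)$ contains $\Pi\times1$ and surjects onto $\TT_1$, its commutator subgroup contains $[\TT_1,\Pi]\times1$. So it suffices to show that $\gamma_4^2$ is central in $\TT_1/[\TT_1,\Pi]$, which is a central extension of $G$.

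In this group all commutators with $\gamma_1$ are central, because $\gamma_1$ lies over $c\in Z(G)$. They have square $1$, because $\gamma_1^2=1$. Put $\omega=\gamma_2\gamma_3$ and $\epsilon=[\gamma_1,\omega]$. Then $\gamma_4^{-2}=(\gamma_1\omega)^2=\epsilon\omega^2$, whence $\omega^4=1$. So $\omega^2$ commutes with $\gamma_2$ and $\gamma_3$, which invert $\omega$. It also commutes with $\gamma_1$, since $[\gamma_1,\omega^2]=\epsilon^2=1$. Therefore $\omega^2$ and $\gamma_4^2$ are central.
\end{proof}

\end{document}
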